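\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Tr}{\textup{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The K3 surface with an automorphism of order 66]{A short proof of the uniqueness of the K3 surface with an automorphism of order 66}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Keum proved that in every characteristic other than $2$ and $3$ there is only one K3 surface with an action of the cyclic group of order $66$. We give a short proof, in which the tame and the wild case differ only in the final choice of a coordinate on ${\bf P}^1$. One trace computation shows that the quotient by the subgroup of order $3$ is the ruled surface ${\bf F}_6$, and the equation follows. The proof applies to order $33$ as well.
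\end{abstract}

\maketitle

Throughout, $k$ is an algebraically closed field of characteristic $p\ge 0$, $p\neq 2,3$. A finite order automorphism of a variety over $k$ is \emph{wild} if $p>0$ and $p$ divides its order; otherwise it is \emph{tame}. For a K3 surface $X$, the \emph{symplectic} automorphisms are those acting trivially on $H^0(X,\Omega^2_X)$. Following Keum, we write ${\rm ord}(g)=m.n$ when $\langle g\rangle$ has order $mn$ and its symplectic subgroup has order $m$.

Let $\zeta_n\in k$ denote a primitive $n$-th root of unity. For $p\neq 11$, the elliptic K3 surface of Dolgachev and Kond\=o (see \cite{Nik}, \cite{Ko}) and its automorphism of order $66$ are
\begin{equation}\label{X66}
X_{66}: y^2+x^3+t^{12}-t=0,\qquad g_{66}(x,y,t)=(\zeta_{66}^2x,\,\zeta_{66}^3y,\,\zeta_{66}^6t).
\end{equation}
Their wild counterparts for $p=11$ (see \cite{DK3}, \cite{K}) are
\begin{equation}\label{Y66}
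Y_{66}: y^2+x^3+t^{11}-t=0,\qquad h_{66}(x,y,t)=(\zeta_{6}^2x,\,\zeta_{6}^3y,\,t+1).
\end{equation}
In this note we reprove the two main theorems of Keum \cite{K66}. The assertions about order $33$ come with no extra work.

\begin{theorem}\label{main1}
Assume $p\neq 2,3,11$, and let $g$ be an automorphism of a K3 surface $X$ over $k$. $($For $k=\bbC$, we do not assume that $X$ is projective.$)$ If $g$ has order $66$, then
$$(X,\langle g\rangle)\cong (X_{66},\langle g_{66}\rangle),$$
that is, some isomorphism $X\to X_{66}$ conjugates $\langle g\rangle$ to $\langle g_{66}\rangle$. If $g$ has order $33$, then $(X,\langle g\rangle)\cong (X_{66},\langle g_{66}^2\rangle)$.
\end{theorem}

\begin{theorem}\label{main2}
Assume $p=11$, and let $g$ be an automorphism of a K3 surface $X$ over $k$. If $g$ has order $66$, then ${\rm ord}(g)=11.6$ and
$$(X,\langle g\rangle)\cong (Y_{66},\langle h_{66}\rangle).$$
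If $g$ has order $33$, then $(X,\langle g\rangle)\cong (Y_{66},\langle h_{66}^2\rangle)$.
\end{theorem}

The complex case goes back to Kond\=o \cite{Ko}, for $g$ acting trivially on the Picard group, and to Machida and Oguiso \cite{MO}, for ${\rm ord}(g)=1.66$ or $1.33$. Brandhorst \cite{Br} has placed these results in a general lattice-theoretic classification. Jang \cite{Jang} obtains the uniqueness of the surface for ${\rm ord}(g)=1.66$ or $1.33$ in positive characteristic by lifting $(X,g)$ to characteristic $0$ and quoting the complex theorem; this does not cover $p=11$.

Keum's proof first determines the action of $g$ on $2$-forms and on cohomology. For this it relies on \cite[Lemmas 4.2, 4.4]{K} in the tame case, and on the theory of wild automorphisms of order $11$ \cite{DK3} in the other. It then studies the quotient by the involution $g^{33}$, eliminates ${\bf P}^2$, ${\bf F}_0$, ${\bf F}_1$ and ${\bf F}_2$, finds the singular fibres of the elliptic fibration coming from ${\bf F}_4$, and solves for the equation and for $g$.

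We do not use the involution, and we need no prior information about the action on $2$-forms or about wild fixed loci. Instead we let the element of order $11$ act on the fixed locus of the element of order $3$, which is always tame, and compute its trace. This leaves two cases, and one is excluded because $11$ does not divide $2^5-1$ (Lemma \ref{curves}). In the other, $X$ is a cyclic triple cover of ${\bf F}_6$. The resulting elliptic fibration has $j=0$ from the outset, so there are no singular fibres to analyse, and $\langle g\rangle$ is identified by counting. Apart from textbook surface theory, the proof for projective $X$ uses only the Lefschetz formula and the faithfulness of the action on $H^2$. Both are used in \cite{K66} too.

Several ingredients are borrowed. Pulling back the ruling of a quotient surface, and the final normalization of the Weierstrass equation, are as in \cite{K66}. The Deligne--Lusztig formula was applied to wild automorphisms of K3 surfaces in \cite{K}. Over $\bbC$, the non-symplectic part of Lemma \ref{three} is due to Artebani and Sarti \cite{AS} and to Taki \cite{Taki}, and the descriptions in Lemma \ref{fibration}(1) and its proof are known for automorphisms of order $3$ with the relevant fixed locus (\cite[Proposition 4.2]{AS}, \cite{MOT}).

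\bigskip

{\bf Notation}

\medskip
Except in Section \ref{complex}, K3 surfaces are projective.
\begin{itemize}
\item $H^i(T)=H^i_{\rm et}(T,\bbQ_2)$, and $e(T)$ is the Euler characteristic of $T$;
\item $T^f$ : the fixed locus of an automorphism $f$ of $T$;
\item $L(f,T)=\sum_i(-1)^i\Tr(f^*|H^i(T))$;
\item $\Phi_n$ : the $n$-th cyclotomic polynomial.
\end{itemize}

\section{Preliminaries}

We quote two general results. Both are classical in characteristic $0$; for the second see \cite[Chapter 15]{Huy}.

\begin{proposition}[{\cite[Theorem 3.2, Proposition 3.3]{DL}}]\label{DL}
Let $f$ be an automorphism of finite order of a smooth projective $k$-scheme $T$. Write $f=su$, where $s$ and $u$ are powers of $f$, $s$ is tame, and the order of $u$ is a power of $p$ $(u=1$ if $p=0)$. Then $L(f,T)$ is an integer, and
$$L(f,T)=L(u,T^s).$$
In particular $L(f,T)=e(T^f)$ for tame $f$.
\end{proposition}

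Applying the integrality to all powers of $f$, we see that the characteristic polynomial of $f$ on $H^2$ of a K3 surface, or on $H^1$ of a connected curve, is a product of cyclotomic polynomials. Recall also that a tame automorphism is formally linearizable at each fixed point, so its fixed locus is smooth.

\begin{proposition}[{\cite[Corollary 2.5]{Ogus}, \cite[Theorem 1.4]{K}}]\label{faithful}
An automorphism of a K3 surface $X$ which acts trivially on $H^2(X)$ is the identity.
\end{proposition}

The next two lemmas will prevent an automorphism of order $11$ from permuting fixed points or fixed rational curves.

\begin{lemma}\label{three}
Let $\rho$ be an automorphism of order $3$ of a K3 surface $X$, with $n$ isolated fixed points. If $\rho$ is symplectic, then $e(X^\rho)=n=6$. Otherwise $e(X^\rho)=3n-6$. In both cases $n\le 10$.
\end{lemma}

\begin{proof}
The symplectic case is well known (\cite{Nik}, \cite[Theorem 3.3]{DK2}). All fixed points are isolated and give singularities of type $A_2$ on $X/\langle\rho\rangle$, whose minimal resolution is a K3 surface. Hence $24=(24-n)/3+3n$, and $n=6$.

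Suppose that $\rho$ multiplies the $2$-form by $\zeta_3$. Its eigenvalues on the tangent space are $(1,\zeta_3)$ at a point of a fixed curve and $(\zeta_3^2,\zeta_3^2)$ at an isolated fixed point. Let $Z$ be the union of the fixed curves; by adjunction $Z^2=-e(Z)$. Let $X'$ be the blow-up of the $n$ isolated points, with exceptional divisor $E$. The fixed locus on $X'$ is the smooth divisor $E\sqcup Z$. So the quotient $\pi:X'\to Y$ is a smooth surface, and
\begin{equation}\label{KY}
\pi^*K_Y=K_{X'}-2(E+Z)=-E-2Z.
\end{equation}
Therefore
$$3K_Y^2=-n-4e(Z),\qquad 3e(Y)=(24+n)+2\big(2n+e(Z)\big).$$
As $H^i(Y,\calO_Y)=H^i(X,\calO_X)^\rho=0$ for $i>0$, Noether's formula reads $K_Y^2+e(Y)=12$. This gives $e(Z)=2n-6$, so $e(X^\rho)=3n-6$. Finally $e(X^\rho)=L(\rho,X)\le 24$, whence $n\le 10$.
\end{proof}

\begin{lemma}\label{curves}
Let $\sigma$ be an automorphism of order $11$ of a K3 surface $X$, with characteristic polynomial $\Phi_1^{12}\Phi_{11}$ on $H^2(X)$. Then $\sigma$ cannot cyclically permute $11$ disjoint smooth rational curves $R_0,\dots,R_{10}$.
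\end{lemma}

\begin{proof}
The $\bbZ_2$-lattice $H^2_{\rm et}(X,\bbZ_2(1))$ is unimodular. Since $11$ is a unit in $\bbZ_2$, it is the orthogonal sum of its $\sigma$-invariant part and $M=\ker\Phi_{11}(\sigma)$. So $M$ is unimodular of rank $10$. Moreover $\sigma-1$ is invertible on $M$, having determinant $\Phi_{11}(1)=11$.

Suppose the curves exist. The classes $R_i-R_0$, $1\le i\le 10$, span a $\sigma$-stable sublattice $N\subset M$. Their Gram matrix has $-4$ on the diagonal and $-2$ elsewhere, so its determinant is $2^{10}\cdot 11$. Hence $M/N$ has order $2^5$. On this finite group $\sigma-1$ is surjective, hence injective. Thus the $31$ non-zero elements fall into orbits of length $11$, which is absurd.
\end{proof}

\section{Invariant elliptic fibration}

In this section $p$ may be equal to $11$. Let $g$ be an automorphism of order $33$ or $66$ of a K3 surface $X$. Choose $\rho,\sigma\in\langle g\rangle$ of orders $3$ and $11$.

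\begin{lemma}\label{key}
The automorphism $\rho$ is non-symplectic, and $\dim H^2(X)^\rho=2$. Its fixed locus has no isolated points, and has a smooth rational curve $R$ as a component.
\end{lemma}

\begin{proof}
Write the characteristic polynomial of $\rho\sigma$ on $H^2(X)$ as
$$\Phi_1^a\,\Phi_3^b\,\Phi_{11}^c\,\Phi_{33}^d,\qquad a+2b+10c+20d=22.$$
There is an invariant ample class, so $a\ge 1$. By Proposition \ref{DL},
$$L(\rho,X)=e(X^\rho),\qquad L(\rho\sigma,X)=L(\sigma,X^\rho).$$
Indeed, for $p=11$ the second equality is the case $s=\rho$, $u=\sigma$, and for $p\neq 11$ both of its sides equal $e(X^\rho\cap X^\sigma)$.

For a $\sigma$-stable union $T$ of components of $X^\rho$, put $\delta(T)=e(T)-L(\sigma,T)$. A factor $\Phi_1$ or $\Phi_3$ contributes nothing to $L(\rho,X)-L(\rho\sigma,X)$, a factor $\Phi_{11}$ contributes $10-(-1)$, and a factor $\Phi_{33}$ contributes $-10-1$. Hence
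\begin{equation}\label{delta}
\delta(X^\rho)=11(c-d).
\end{equation}
On the other hand, $\delta(X^\rho)$ is the sum of $\delta(T)$ over the $\sigma$-orbits $T$ of components. If $T$ consists of $11$ copies of a component $C$, then $\delta(T)=11e(C)$. If $T$ is a single component, then $\delta(T)=-11m$, where $m$ is the multiplicity of $\Phi_{11}$ for $\sigma$ on $H^1(T)$; here $m>0$ requires genus at least $5$. Consequently:
\begin{enumerate}
\item[(i)] if $\delta(T)>0$, then $T$ consists of $11$ points or of $11$ disjoint smooth rational curves;
\item[(ii)] if $\delta(T)<0$, then $e(T)\le -8$.
\end{enumerate}

Suppose $d=0$. Proposition \ref{faithful}, applied to $\rho$ and to $\sigma$, gives $b\ge1$ and $c\ge 1$. As $a+2b\ge 3$, we have $c=1$. By \eqref{delta} there is an orbit as in (i), contrary to Lemmas \ref{three} and \ref{curves}.

So $d=1$, and $(a,b,c)=(2,0,0)$. Then $\dim H^2(X)^\rho=2$ and
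$$e(X^\rho)=L(\rho,X)=4-10=-6.$$
By Lemma \ref{three}, $\rho$ is non-symplectic and has no isolated fixed points. By \eqref{delta} there is an orbit as in (ii). Since $-6>-8$, some other component of $X^\rho$ has positive Euler characteristic. It is a smooth rational curve.
\end{proof}

\begin{lemma}\label{fibration}
There is a $g$-invariant elliptic fibration $\psi:X\to{\bf P}^1$, having $R$ as a $g$-invariant section, with the following properties.
\begin{enumerate}
\item Its Weierstrass equation is $y^2+x^3+B(t_0,t_1)=0$, where $B$ is a binary form of degree $12$.
\item The automorphism $\bar\sigma$ of ${\bf P}^1$ induced by $\sigma$ has order $11$. The zeros of $B$ are simple, and consist of a fixed point $P$ of $\bar\sigma$ and an orbit $O$ of length $11$.
\item Let $G$ be the group of automorphisms of $X$ which preserve $\psi$ and $R$ and induce a power of $\bar\sigma$ on ${\bf P}^1$. Then $|G|\le 66$ and $g\in G$.
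\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{key}, the quotient $\pi:X\to Y=X/\langle\rho\rangle$ is a smooth surface with $b_2(Y)=2$. We have $H^1(Y,\calO_Y)=0$, and $H^0(Y,2K_Y)=0$ by \eqref{KY}. By Castelnuovo's criterion $Y$ is rational, hence a ruled surface ${\bf F}_e$. The curve $R$ maps isomorphically onto a curve $\bar R$ with $\pi^*\bar R=3R$, so $\bar R^2=3R^2=-6$. Thus $e=6$, and $\bar R$ is the negative section.

Let $\psi$ be the composite of $\pi$ with the ruling. Then $R$ is a section of $\psi$. The generic fibre has arithmetic genus $1$ by adjunction, and it is smooth since $p\neq 2,3$. The automorphism $g$ descends to ${\bf F}_6$, where it must preserve the ruling and the negative section. So $g$ preserves $\psi$ and $R$. We take $R$ as the zero section.

(1) Let $y^2+x^3+Ax+B=0$ be the minimal Weierstrass equation, with binary forms $A$ and $B$ of degrees $8$ and $12$. Since $\rho$ acts trivially on the base and fixes $R$, it is an automorphism of order $3$ of the generic fibre as an elliptic curve. Hence $j=0$, that is, $A=0$.

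(2) An elliptic curve in characteristic $\neq 2,3$ has at most $6$ automorphisms. So $\bar\sigma\neq 1$, and $\bar\sigma$ has at most two fixed points. The divisor of $B$ is half the discriminant divisor, so it is $g$-invariant. Its multiplicities are at most $5$ by minimality, so it has at least three distinct points. It therefore contains an orbit $O$ of length $11$. What remains is an invariant effective divisor of degree $1$, that is, a fixed point $P$.

(3) The kernel of $G\to\langle\bar\sigma\rangle$ embeds in the automorphism group of the generic fibre, so $|G|\le 6\cdot 11$. Since $g$ commutes with $\sigma$, it preserves $O$, the set of zeros of $B$ moved by $\bar\sigma$. Thus some $g\sigma^{i}$ fixes a point of $O$. Commuting with $\sigma$, it fixes all $11$ points of $O$, so it acts trivially on ${\bf P}^1$. Hence $g\in G$.
\end{proof}

\section{The tame case}\label{tame}

\noindent{\bf Proof of Theorem \ref{main1} for projective $X$.}
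Apply Lemma \ref{fibration}. As $p\neq 11$, the automorphism $\bar\sigma$ has two fixed points. Choose the coordinate $t=t_1/t_0$ so that they are $P=0$ and $\infty$, and so that $1\in O$. Then $\langle\bar\sigma\rangle$ is generated by $t\mapsto\zeta_{11}t$, and $B(1,t)$ is a non-zero multiple of $t^{12}-t$. Rescaling $x$ and $y$ identifies $X$ with $X_{66}$.

By \eqref{X66}, the automorphism $g_{66}$ lies in $G$ and has order $66$. So $G=\langle g_{66}\rangle$. Since $g\in G$, the group $\langle g\rangle$ is $\langle g_{66}\rangle$ or $\langle g_{66}^2\rangle$, according to its order. \qed

\section{The complex case}\label{complex}

Section \ref{tame} includes projective surfaces in characteristic $0$. Non-projective complex K3 surfaces are excluded as in \cite{K66}: by Nikulin's results (\cite{Nik}, see also \cite[Chapter 15, \S1]{Huy}), a finite order automorphism of such a surface is symplectic and has order at most $8$. This finishes the proof of Theorem \ref{main1}. \qed

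\section{In characteristic $p=11$}

\noindent{\bf Proof of Theorem \ref{main2}.}
Apply Lemma \ref{fibration}. Now $\bar\sigma$ is unipotent, and we can choose $t=t_1/t_0$ so that $\bar\sigma(t)=t+1$ and $0\in O$. Then $P=\infty$, and $B(1,t)$ is a non-zero multiple of $t^{11}-t$. Rescaling $x$ and $y$ identifies $X$ with $Y_{66}$.

By \eqref{Y66}, the automorphism $h_{66}$ lies in $G$ and has order $66$. So $G=\langle h_{66}\rangle$, and $\langle g\rangle$ is $\langle h_{66}\rangle$ or $\langle h_{66}^2\rangle$, according to its order. Finally, $h_{66}$ multiplies the $2$-form $dx\wedge dt/y$ by $\zeta_6^{-1}$. Hence ${\rm ord}(g)=11.6$ when $g$ has order $66$. \qed

\begin{thebibliography}{99}

\bibitem{AS} M. Artebani, A. Sarti, \textit{Non-symplectic automorphisms of order 3 on K3 surfaces}, Math. Ann. {\bf 342} (2008); arXiv:0801.3101.

\bibitem{Br} S. Brandhorst, \textit{The classification of purely non-symplectic automorphisms of high order on K3 surfaces}, J. Algebra {\bf 533} (2019); arXiv:1604.08875.

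\bibitem{DL} P. Deligne, G. Lusztig, \textit{Representations of reductive groups over finite fields}, Ann. of Math. {\bf 103} (1976), 103--161.

\bibitem{DK2} I. Dolgachev, J. Keum, \textit{Finite groups of symplectic automorphisms of K3 surfaces in positive characteristic}, Ann. of Math. {\bf 169} (2009), 269--313.

\bibitem{DK3} I. Dolgachev, J. Keum, \textit{K3 surfaces with a symplectic automorphism of order 11}, J. Eur. Math. Soc. {\bf 11} (2009); arXiv:math/0602518.

\bibitem{Huy} D. Huybrechts, \textit{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{Jang} J. Jang, \textit{A lifting of an automorphism of a K3 surface over odd characteristic}, Int. Math. Res. Not. (2017); arXiv:1407.5708.

\bibitem{K} J. Keum, \textit{Orders of automorphisms of K3 surfaces}, Adv. Math. {\bf 303} (2016); arXiv:1203.5616.

\bibitem{K66} J. Keum, \textit{K3 surfaces with an automorphism of order 66, the maximum possible}, J. Algebra {\bf 426} (2015); arXiv:1402.6803.

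\bibitem{Ko} S. Kond\=o, \textit{Automorphisms of algebraic K3 surfaces which act trivially on Picard groups}, J. Math. Soc. Japan {\bf 44} (1992), 75--98.

\bibitem{MOT} S. Ma, H. Ohashi, S. Taki, \textit{Rationality of the moduli spaces of Eisenstein K3 surfaces}, Trans. Amer. Math. Soc. {\bf 367} (2015).

\bibitem{MO} N. Machida, K. Oguiso, \textit{On K3 surfaces admitting finite non-symplectic group actions}, J. Math. Sci. Univ. Tokyo {\bf 5} (1998), 273--297.

\bibitem{Nik} V. V. Nikulin, \textit{Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. {\bf 38} (1980), 71--135.

\bibitem{Ogus} A. Ogus, \textit{Supersingular K3 crystals}, Ast\'erisque {\bf 64} (1979), 3--86.

\bibitem{Taki} S. Taki, \textit{Classification of non-symplectic automorphisms of order 3 on K3 surfaces}, Math. Nachr. {\bf 284} (2011); arXiv:0802.1956.

\end{thebibliography}

\end{document}
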